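\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}
\title{Kadec's theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We ask how far the points of $\Z^d$ may be moved, independently of one
another, before the corresponding exponentials cease to be a Riesz basis of
$L_2([-\pi,\pi]^d)$. For $d=1$ the answer is Kadec's constant $1/4$. We show
that for $d=2$ it is $1/8$ in each coordinate. More generally, an exponential
frame on a subset of the cube, with bounds $A$ and $B$, survives displacements
of at most $L_j$ in the $j$th coordinate provided that
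$\prod_j(1+\tan\pi L_j)<1+\sqrt{A/B}$. This threshold is sharp for every $d$
and every value of $A/B$. The proof uses the Taylor series of the inverse
sine to show that the norm of a certain Schur multiplier equals its spectral
radius.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=(\lambda_n)$ be a countable family of points in $\R^d$, and let
$E(\Lambda)$ be the system of exponentials $e^{i\lambda_n\cdot x}$. Write
$Q=[-\pi,\pi]^d$, so that $E(\Z^d)$ is an orthogonal basis of $L_2(Q)$.
Given $L=(L_1,\dots,L_d)$ with $0\le L_j<1/2$, we call $\Lambda'=(\mu_n)$ an
\emph{$L$-perturbation} of $\Lambda$ if
\[
|\mu_{n,j}-\lambda_{n,j}|\le L_j\qquad\text{for all $n$ and $j$}.
\]
Let $K_d$ be the supremum of those $\ell$ for which every
$(\ell,\dots,\ell)$-perturbation of $\Z^d$ gives a Riesz basis of $L_2(Q)$.
The problem of finding this number goes back to Paley and Wiener
\cite{paley-wiener}, who proved that $K_1\ge1/\pi^2$. Duffin and Eachus
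\cite{duffin-eachus} obtained $(\log2)/\pi$, and examples of Levinson
\cite{levinson} show that $K_1\le1/4$. The gap was closed by Kadec
\cite{kadec} (see also \cite{young}).

\begin{thm}
\label{kadec}
If $\Lambda'$ is an $L$-perturbation of $\Z$ with $L<1/4$, then $E(\Lambda')$
is a Riesz basis of $L_2([-\pi,\pi])$. Thus $K_1=1/4$.
\end{thm}

If the $j$th coordinate of the displacement of $n\in\Z^d$ depends only on
$n_j$, then tensor products give the constant $1/4$ in every dimension. For
arbitrary displacements there is no such reduction. Multivariate stability
was studied by Favier and Zalik \cite{favier-zalik}, Chui and Shi
\cite{chui-shi}, Sun and Zhou \cite{sun-zhou}, and Bailey \cite{bailey1},
\cite{bailey2}. The best sufficient condition known to us is that of Sun and
Zhou,
\[
\Bigl(1-\cos\pi\ell+\sin\pi\ell+\frac{\sin\pi\ell}{\pi\ell}\Bigr)^d
-\Bigl(\frac{\sin\pi\ell}{\pi\ell}\Bigr)^d<1 .
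\]
It gives $K_2\ge0.1156\ldots$ and $K_3\ge0.0756\ldots$. As far as we know,
$K_d$ has not been determined for any $d\ge2$.

There is a companion problem, begun by Duffin and Schaeffer
\cite{duffin-schaeffer}, in which one perturbs an arbitrary exponential frame
and looks for the permissible displacement in terms of the frame bounds $A$
and $B$. On $[-\pi,\pi]$, Balan \cite{balan} and Christensen
\cite{christensen} adapted Kadec's argument to show that
$1-\cos\pi L+\sin\pi L<\sqrt{A/B}$ is sufficient.

We solve the first problem in the plane, by proving that
\[
K_2=1/8 .
\]
In fact all $(L_1,L_2)$-perturbations of $\Z^2$ give Riesz bases if and only
if $L_1+L_2<1/4$, and we find the best lower frame bound throughout this range
(Theorem~\ref{square}). For the second problem, the exact condition on the
interval turns out to be $\tan\pi L<\sqrt{A/B}$ (Theorem~\ref{interval}).
Both results come from the sufficient condition
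\[
\prod_{j=1}^d(1+\tan\pi L_j)<1+\sqrt{A/B},
\]
which applies to frames on any subset of $Q$ (Theorem~\ref{stability}).

In Section~\ref{general} we show that, in this generality, the threshold is
sharp for all $d$ and all $A/B$. In particular the exact constant for
orthogonal bases of exponentials on subsets of $Q$ is
\[
\kappa_d=\frac1\pi\arctan(2^{1/d}-1).
\]
Note that $\kappa_1=1/4$ and $\kappa_2=1/8$. For the full cube with $d\ge3$
we obtain only $\kappa_d\le K_d\le1/(4d)$, and the exact value of $K_d$
remains open there.

The method is taken from Kalton, Montgomery-Smith, Oleszkiewicz and Tomilov
\cite{kmot}, who used it to find the sharp constant in a theorem of Esterle.
It extends the proof by Bonsall and Crabb \cite{bonsall-crabb} that the norm
of a hermitian element is its spectral radius \cite{sinclair}. To estimate a
norm in a Banach algebra, one expands in powers of $f(z)$ rather than of $z$,
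where the local inverse of $f$ has non-negative Taylor coefficients. The
majorant series can then be summed exactly, as far as the first critical point
of $f$. We do this with $f=\sin$ in the algebra of Schur multipliers. (Power
series in this algebra are also the basis of Krivine's bound
\cite{krivine} for the Grothendieck constant.) Duffin and Eachus expand
$e^{i\delta x}$, $|\delta|\le L$, in powers of $x$, and are led to
$e^{\pi L}-1$. Kadec expands it in a trigonometric series, and is led to
$1-\cos\pi L+\sin\pi L$. Expanding in powers of $\sin Lx$ will lead to
$\tan\pi L$.

The examples in Section~\ref{general} use a matrix from a different subject.
It describes the measurement of Pusey, Barrett and Rudolph \cite{pbr} for
excluding product quantum states, in whose work the number
$\arctan(2^{1/d}-1)$ already appears; see also \cite{bjop}.

If $\nu$ is a finite Borel measure on $Q$, then $E(\Lambda)$ is a \emph{frame}
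for $L_2(\nu)$ with bounds $0<A\le B$ if the analysis operator
$Uf=\bigl(\int f(x)e^{i\lambda_n\cdot x}\,d\nu(x)\bigr)_n$ satisfies
\[
A\|f\|^2\le\|Uf\|_{\ell_2}^2\le B\|f\|^2\qquad(f\in L_2(\nu)).
\]
It is a \emph{Riesz basis} if in addition $U$ maps onto $\ell_2$. Subsets of
$\R^d$ carry Lebesgue measure, and $\hat f(t)=\int f(x)e^{it\cdot x}\,dx$.
We shall use the abbreviations
\[
\rho(L)=\prod_{j=1}^d(1+\tan\pi L_j)-1,\qquad
c(L)=\prod_{j=1}^d\cos\pi L_j .
\]

\section{A Norm Estimate}

Let $\cM$ be the space of functions on $[-1,1]^d\times[-1,1]^d$ of the form
$m(s,t)=\sum_ka_k(s)b_k(t)$, where the $a_k$ and $b_k$ are Borel functions for
which
\[
\sup_s\Bigl(\sum_k|a_k(s)|^2\Bigr)^{1/2}\
\sup_t\Bigl(\sum_k|b_k(t)|^2\Bigr)^{1/2}
\]
is finite. The infimum of this quantity is denoted by $\|m\|_\cM$. With
pointwise operations $\cM$ is a Banach algebra, the algebra of Schur
multipliers. Indeed, for finite or absolutely convergent sums one rescales
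each representation so that its two suprema agree and concatenates, and for
products one takes tensor products. Point evaluations are characters of $\cM$.

The following theorem, in which $d=1$, contains the whole of the analysis
needed for our positive results.

\begin{thm}
\label{norm}
For $0\le\theta<\pi/2$ let
\[
m_\theta(s,t)=\frac{\cos\theta\; e^{i\theta st}}{\cos\theta s\,\cos\theta t}-1
\qquad(-1\le s,t\le1).
\]
Then $\|m_\theta\|_\cM=\tan\theta$, and this is also the spectral radius of
$m_\theta$.
\end{thm}

\begin{proof}
Since $m_\theta(1,1)=i\tan\theta$, it is enough to prove that
$\|m_\theta\|_\cM\le\tan\theta$. We may suppose that $\theta>0$.

Let $\varphi=\arcsin$ be the local inverse of the sine. Then
\[
\varphi'(y)=\frac1{\sqrt{1-y^2}}=\sum_{k=0}^\infty p_ky^{2k},\qquad
p_k=\prod_{j=1}^k\frac{2j-1}{2j}>0 .
\]
Fix $s\in[-1,1]$. The function
$w(y)=e^{is\varphi(y)}\varphi'(y)=\sum_nw_ny^n$ is analytic for $|y|<1$, and
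satisfies $(1-y^2)w''-3yw'+(s^2-1)w=0$. Hence
\[
w_0=1,\qquad w_1=is,\qquad w_{n+2}=\frac{(n+1)^2-s^2}{(n+1)(n+2)}\,w_n .
\]
It follows that $w_{2k+1}=ip_ku_k(s)$ and $w_{2k+2}=p_kv_k(s)$ for $k\ge0$,
where
\[
u_k(s)=s\prod_{j=1}^k\frac{4j^2-s^2}{4j^2-1},\qquad
v_k(s)=\frac{2k+1}{2k+2}\prod_{j=1}^{k+1}\Bigl(1-\frac{s^2}{(2j-1)^2}\Bigr).
\]
The factors in the first product are at least $1$, and by Euler's product
formula $u_k(s)\to\sin(\pi s/2)$. So $|u_k(s)|\le|\sin(\pi s/2)|$. Also
\[
\frac{2k+1}{2k+2}=\prod_{l=2k+2}^\infty\Bigl(1-\frac1{l^2}\Bigr)
\le\prod_{j=k+2}^\infty\Bigl(1-\frac{s^2}{(2j-1)^2}\Bigr),
\]
so the product formula for the cosine gives $0\le v_k(s)\le\cos(\pi s/2)$.
Therefore
\begin{equation}
\label{uv}
u_k(s)^2+v_k(s)^2\le1 .
\end{equation}

Put $y_0=\sin\theta$ and $r(t)=(\sin\theta t)/y_0\in[-1,1]$. As $\theta$ is
smaller than the first critical point of the sine, we have
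$\varphi(\sin\theta t)=\theta t$. Thus
\[
\frac{e^{i\theta st}}{\cos\theta t}=\sum_{n=0}^\infty w_ny_0^nr(t)^n,\qquad
\frac{\cos\theta s}{\cos\theta}=\sum_{k=0}^\infty w_{2k}y_0^{2k},
\]
the second identity being the real part of the first at $t=1$. Subtracting,
and multiplying by $\cos\theta/\cos\theta s$, we get
\[
m_\theta(s,t)=\frac{\cos\theta}{\cos\theta s}
\sum_{k=0}^\infty p_ky_0^{2k+1}\,h_k(s,t),
\]
where
\[
h_k(s,t)=iu_k(s)\,r(t)^{2k+1}-v_k(s)\,y_0\bigl(1-r(t)^{2k+2}\bigr).
\]
For $|r|\le1$ we have
\[
r^{4k+2}+y_0^2(1-r^{2k+2})^2\le r^{2k+2}+(1-r^{2k+2})=1 .
\]
Together with \eqref{uv}, this shows that $\|h_k\|_\cM\le1$. The factor
$\cos\theta/\cos\theta s$ depends on $s$ alone and lies in $(0,1]$. Since the
$p_k$ are positive, we conclude that
\[
\|m_\theta\|_\cM\le\sum_{k=0}^\infty p_ky_0^{2k+1}=y_0\varphi'(y_0)=\tan\theta .
\qedhere
\]
\end{proof}

The two cosines in the denominator of $m_\theta$ will do no harm, because each
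of them acts as an invertible multiplication operator.

\begin{thm}
\label{stability}
Let $\nu$ be a finite Borel measure on $Q$, and let $E(\Lambda)$ be a frame
for $L_2(\nu)$ with bounds $A$ and $B$. Suppose that $\rho(L)<\sqrt{A/B}$, and
let $\Lambda'$ be an $L$-perturbation of $\Lambda$. Then $E(\Lambda')$ is a
frame with bounds
\[
c(L)^2\bigl(\sqrt A-\rho(L)\sqrt B\,\bigr)^2\qquad\text{and}\qquad
c(L)^{-2}\bigl(1+\rho(L)\bigr)^2B .
\]
If $E(\Lambda)$ is a Riesz basis, then so is $E(\Lambda')$.
\end{thm}

\begin{proof}
Let $\theta_j=\pi L_j$, and write $\mu_{n,j}-\lambda_{n,j}=L_js_{n,j}$ with
$s_n\in[-1,1]^d$. Define
\[
m(s,t)=\prod_{j=1}^d\bigl(1+m_{\theta_j}(s_j,t_j)\bigr)-1 .
\]
On multiplying out, Theorem~\ref{norm} gives $\|m\|_\cM\le\rho(L)$. Moreover
\begin{equation}
\label{factor}
e^{i\mu_n\cdot x}=\alpha_n\,\beta(x)\,\bigl(1+m(s_n,x/\pi)\bigr)\,
e^{i\lambda_n\cdot x}\qquad(x\in Q),
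\end{equation}
where
\[
\alpha_n=\prod_j\frac{\cos\theta_js_{n,j}}{\cos\theta_j}\in[1,c(L)^{-1}],
\qquad
\beta(x)=\prod_j\cos L_jx_j\in[c(L),1].
\]

Let $U$ be the analysis operator of $E(\Lambda)$, and let
\[
(Rf)_n=\int f(x)\,m(s_n,x/\pi)\,e^{i\lambda_n\cdot x}\,d\nu(x).
\]
Take a representation $m(s,t)=\sum_ka_k(s)b_k(t)$, and put
$f_k(x)=b_k(x/\pi)f(x)$. By dominated convergence,
$(Rf)_n=\sum_ka_k(s_n)(Uf_k)_n$. Hence, by the Cauchy--Schwarz inequality,
\begin{align*}
\|Rf\|^2&\le\Bigl(\sup_s\sum_k|a_k(s)|^2\Bigr)\sum_k\|Uf_k\|^2\\
&\le B\Bigl(\sup_s\sum_k|a_k(s)|^2\Bigr)
\Bigl(\sup_t\sum_k|b_k(t)|^2\Bigr)\|f\|^2 .
\end{align*}
So $\|R\|\le\rho(L)\sqrt B<\sqrt A$. Thus $U+R$ is bounded below by
$\sqrt A-\rho(L)\sqrt B$, has norm at most $(1+\rho(L))\sqrt B$, and is
invertible if $U$ is. By \eqref{factor}, the analysis operator of
$E(\Lambda')$ is $f\mapsto\bigl(\alpha_n((U+R)(\beta f))_n\bigr)_n$, and all
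the assertions follow.
\end{proof}

The measure $\nu$ may be discrete. For instance, if $\rho(L)<1$, then the
theorem bounds the condition number of a discrete Fourier matrix whose nodes
are an $L$-perturbation of $\{1,\dots,N\}^d$, and whose frequencies are
$(2\pi/N)\Z^d\cap[-\pi,\pi)^d$, independently of $N$.

\section{The Interval and the Square}

We now test Theorem~\ref{stability} against sequences of the kind used by
Levinson \cite{levinson}. Let $\sigma(k)=1$ for $k\ge0$ and $\sigma(k)=-1$ for
$k<0$, and let
\[
\Lambda_a=\bigl(k-a\sigma(k)\bigr)_{k\in\Z}\qquad(0\le a\le1/4).
\]
The degeneration at $a=1/4$ is classical (see \cite{young}), but we need it in
a quantitative form.

\begin{lemma}
\label{levinson}
The analysis operator $U_a$ of $E(\Lambda_a)$ on $L_2([-\pi,\pi])$ satisfies
\[
\inf_{\|f\|=1}\|U_af\|=\sqrt{2\pi}\,(\cos\pi a-\sin\pi a),\qquad
\|U_a\|\le\sqrt{2\pi}\,(\cos\pi a+\sin\pi a).
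\]
\end{lemma}

\begin{proof}
If $\|f\|=1$, then $\|f\cos ax\|=\cos b$ and $\|f\sin ax\|=\sin b$ for some
$0\le b\le\pi a$. Since $e^{-ia\sigma(k)x}=\cos ax-i\sigma(k)\sin ax$,
Parseval's identity shows that $\|U_af\|/\sqrt{2\pi}$ lies between
$\cos b-\sin b$ and $\cos b+\sin b$. These are monotone functions on
$[0,\pi/4]$. So it remains only to bound the infimum from above.

For $0<p\le1$, the function $f_p(x)=(\pi^2-x^2)^{p-1/2}$ belongs to
$L_2([-\pi,\pi])$. By Poisson's integral for the Bessel function
\cite{watson}, $\hat f_p$ is a constant multiple of
$g_p(t)=2^{-1/2}\pi|t|^{-p}J_p(\pi|t|)$. The functions $g_p$ are uniformly
bounded, and the asymptotic formula for $J_p$ gives
\[
g_p(t)=|t|^{-p-1/2}\Bigl(\cos\bigl(\pi|t|-\tfrac{\pi p}2-\tfrac\pi4\bigr)
+O(1/|t|)\Bigr)\qquad(|t|\ge1/2),
\]
uniformly in $p$. Since $|k-a\sigma(k)|=|k|-a$ for $k\ne0$, we find as
$p\to0$ that
\[
\int_\R g_p^2=\frac1{2p}+O(1),\qquad
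\sum_kg_p(k-a\sigma(k))^2=\frac{\cos^2(\pi a+\pi/4)}p+O(1).
\]
As $\|\hat f_p\|^2=2\pi\|f_p\|^2$, the ratio $\|U_af_p\|^2/\|f_p\|^2$ tends to
$4\pi\cos^2(\pi a+\pi/4)=2\pi(\cos\pi a-\sin\pi a)^2$.
\end{proof}

\begin{thm}
\label{interval}
Let $0<r\le1$ and $0\le L<1/2$. The following are equivalent.
\begin{enumerate}
\item Whenever $E(\Lambda)$ is a frame for $L_2([-\pi,\pi])$ with
$A/B\ge r^2$, every $L$-perturbation of $\Lambda$ also gives a frame.
\item $\tan\pi L<r$.
\end{enumerate}
The same is true with Riesz bases in place of frames.
\end{thm}

\begin{proof}
That (2) implies (1) is Theorem~\ref{stability}. Suppose that
$\tan\pi L\ge r$, and choose $0\le a<1/4$ with
\[
r=\tan(\pi/4-\pi a)=\frac{\cos\pi a-\sin\pi a}{\cos\pi a+\sin\pi a}.
\]
By Theorem~\ref{kadec} and Lemma~\ref{levinson}, $E(\Lambda_a)$ is a Riesz
basis with bounds satisfying $A/B=r^2$. Since $1/4-a\le L$, the sequence
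$\Lambda_{1/4}$ is an $L$-perturbation of $\Lambda_a$. By the Lemma again, it
does not give a frame.
\end{proof}

This improves the condition of Balan and Christensen whenever $A<B$, because
\[
1-\cos\theta+\sin\theta-\tan\theta=(1-\cos\theta)(1-\tan\theta)>0
\qquad(0<\theta<\pi/4).
\]

Next we place the same example along a diagonal of the cube, so that the
displacements in the different coordinates add up.

\begin{lemma}
\label{diagonal}
Let $d\ge2$ and $a=L_1+\dots+L_d\le1/4$. There is an $L$-perturbation of
$\Z^d$ whose analysis operator $U$ on $L_2(Q)$ satisfies
\[
\inf_{\|f\|=1}\|Uf\|^2\le(2\pi)^d(1-\sin2\pi a).
\]
\end{lemma}

\begin{proof}
We may suppose that $a>0$. For $t\in\R^d$ write
\[
\Sigma t=t_1+\dots+t_d,\qquad
Pt=\bigl(t_j-a^{-1}L_j\,\Sigma t\bigr)_{j=2}^d .
\]
The linear map $t\mapsto(\Sigma t,Pt)$ has determinant $1$, and it sends $L$
to $(a,0)$. Put $\mu_n=n-\sigma(\Sigma n)L$ for $n\in\Z^d$.

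Let $g=\hat h$, where $h\in L_2$ has compact support in $(-\pi,\pi)$. Let
$w\in L_2(\R^{d-1})$ have norm one, and be the Fourier transform of a function
supported in a small ball about the origin. If the ball is small enough, then
$F(t)=g(\Sigma t)w(Pt)$ is the Fourier transform of some $f\in L_2(Q)$, and
$(2\pi)^d\|f\|^2=\|F\|^2=\|g\|^2=2\pi\|h\|^2$. As $n$ runs through the points
of $\Z^d$ with $\Sigma n=k$, the point $P\mu_n=Pn$ runs through a translate of
$\Z^{d-1}$. The sum of $|w|^2$ over any such translate is $1$, by Parseval's
identity. Hence
\[
\|Uf\|^2=\sum_n|F(\mu_n)|^2=\sum_k|g(k-a\sigma(k))|^2=\|U_ah\|^2 .
\]
The admissible functions $h$ are dense in $L_2([-\pi,\pi])$. Now apply
Lemma~\ref{levinson}, noting that
$(\cos\pi a-\sin\pi a)^2=1-\sin2\pi a$.
\end{proof}

\begin{thm}
\label{square}
Every $(L_1,L_2)$-perturbation of $\Z^2$ gives a Riesz basis of
$L_2([-\pi,\pi]^2)$ if and only if $L_1+L_2<1/4$. In that case the largest
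lower frame bound common to all these bases is
\[
4\pi^2\bigl(1-\sin2\pi(L_1+L_2)\bigr).
\]
In particular, $K_2=1/8$.
\end{thm}

\begin{proof}
With $\theta_j=\pi L_j$, we have
\begin{align*}
c(L)(1-\rho(L))
&=2\cos\theta_1\cos\theta_2
-(\cos\theta_1+\sin\theta_1)(\cos\theta_2+\sin\theta_2)\\
&=\cos(\theta_1+\theta_2)-\sin(\theta_1+\theta_2).
\end{align*}
If $L_1+L_2<1/4$ this is positive. So Theorem~\ref{stability}, with
$A=B=4\pi^2$, shows that every $L$-perturbation gives a Riesz basis with the
stated lower bound. By Lemma~\ref{diagonal} the bound cannot be increased. If
$L_1+L_2\ge1/4$, decrease $L_1$ and $L_2$ until their sum is $1/4$. Then
Lemma~\ref{diagonal} supplies a perturbation which does not give a frame.
\end{proof}

Theorem~\ref{stability} and Lemma~\ref{diagonal} also give the following.

\begin{cor}
\label{cube}
For every $d\ge2$ we have $\kappa_d\le K_d\le1/(4d)$.
\end{cor}

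For example, $0.0809<K_3<0.0834$. Since $1+\tan\theta\le e^\theta$ on
$[0,\pi/4]$, the ratio of the two bounds is always at least
$(4\log2)/\pi>0.88$.

\section{General domains}
\label{general}

Our last task is to show that, once subsets of $Q$ are allowed, the threshold
in Theorem~\ref{stability} is sharp in all dimensions. The subsets will be
concentrated near the vertices of $Q$. We treat the case $A<B$ first, as it
needs only a finite construction.

Let $G=\{-1,1\}^d$. Products of vectors such as $s\epsilon$ and $sL$ are taken
coordinatewise. For a vector $u$ and a set $S\subset\{1,\dots,d\}$, write
$u_S=\prod_{j\in S}u_j$. For $0<q\le1$ consider the function on $G$ given by
\begin{equation}
\label{w}
w(u)=1+q-\prod_{j=1}^d(1-iu_j)=q-\sum_{S\ne\emptyset}(-i)^{|S|}u_S .
\end{equation}
When $q=1$ the matrix $(2^{-d}w(s\epsilon))_{s,\epsilon\in G}$ is unitary, and
it is essentially the one used in \cite{pbr}. Its relevance here is that the
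real function
\begin{align*}
P_s(\delta)&=2^{-d}\sum_{\epsilon\in G}w(s\epsilon)e^{i\pi\epsilon\cdot\delta}\\
&=(1+q)\prod_j\cos\pi\delta_j-\prod_j(\cos\pi\delta_j+s_j\sin\pi\delta_j)
\end{align*}
satisfies
\begin{equation}
\label{signs}
P_s(0)=q,\qquad P_s(sL)=c(L)\bigl(q-\rho(L)\bigr).
\end{equation}

\begin{thm}
\label{frames}
Suppose that $0<r<1$ and $\rho(L)>r$. Then there are a finite union of cubes
$\Omega\subset Q$, a frame $E(\Lambda)$ for $L_2(\Omega)$ with $A/B\ge r^2$,
and an $L$-perturbation $\Lambda'$ of $\Lambda$ such that $E(\Lambda')$ is
incomplete in $L_2(\Omega)$.
\end{thm}

\begin{proof}
Fix $q$ with $r<q<\min(1,\rho(L))$. Let $N=q^2+2^d-1$ and $v=w/\sqrt N$, and
put $B_0=2^d/N$ and $A_0=q^2B_0$. Then $A_0<1<B_0$. The characters $u_S$
diagonalize convolution on $G$. So if $s$ is uniformly distributed on $G$,
then \eqref{w} gives
\begin{equation}
\label{walsh}
A_0\|y\|^2\le\E\Bigl|\sum_{\epsilon\in G}v(s\epsilon)y_\epsilon\Bigr|^2
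\le B_0\|y\|^2\qquad(y\in\C^G).
\end{equation}

We first replace the numbers $v(u)$ by sums of numbers of modulus one. Let $K$
be a large multiple of $4$. Write $v(u)=\omega|v(u)|$ with $|\omega|=1$, and
choose a real $b$ with $\cos b=2|v(u)|/\sqrt K$. Let $\zeta(u)\in\C^K$ have
the entries $\omega$, $-\omega$, $\omega e^{ib}$, $\omega e^{-ib}$, each
repeated $K/4$ times. Then
\begin{equation}
\label{sums}
\sum_k\zeta_k(u)=\sqrt K\,v(u),\qquad\sum_k\zeta_k(u)^2=4v(u)^2 .
\end{equation}
Let $G_+=\{\epsilon\in G:\epsilon_1=1\}$. Define a random vector
$z=(z_\epsilon)_{\epsilon\in G}\in(\C^K)^G$ as follows. Choose $s\in G$
uniformly. For $\epsilon\in G_+$, obtain $z_\epsilon$ from $\zeta(s\epsilon)$
by a uniformly random permutation of its entries, all choices being
independent, and set $z_{-\epsilon}=\overline{z_\epsilon}$. Since
$v(-u)=\overline{v(u)}$, the entries of $z_\epsilon$ have sum
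$\sqrt K\,v(s\epsilon)$ for every $\epsilon\in G$.

We claim that for $K$ large enough,
\begin{equation}
\label{random}
A_0\|\xi\|^2\le\E|z\cdot\xi|^2\le B_0\|\xi\|^2\qquad(\xi\in(\C^K)^G),
\end{equation}
where the dot is the bilinear pairing. Write
$\xi_\epsilon=K^{-1/2}y_\epsilon(1,\dots,1)+\xi_\epsilon^0$, where the entries
of $\xi_\epsilon^0$ have sum zero. Then
\[
z\cdot\xi=\sum_{\epsilon\in G}v(s\epsilon)y_\epsilon
+\sum_{\epsilon\in G_+}X_\epsilon,\qquad
X_\epsilon=z_\epsilon\cdot\xi_\epsilon^0
+\overline{z_\epsilon}\cdot\xi_{-\epsilon}^0 .
\]
Given $s$, the $X_\epsilon$ are independent and have mean zero. If
$\alpha,\beta\in\C^K$ have sum zero and $\tau$ is a random permutation, then
separating the diagonal terms gives
\[
\E\Bigl(\sum_k\zeta_{\tau(k)}\alpha_k\Bigr)
\overline{\Bigl(\sum_k\zeta'_{\tau(k)}\beta_k\Bigr)}
=\frac{K\langle\zeta,\zeta'\rangle
-(\sum_k\zeta_k)\overline{(\sum_k\zeta'_k)}}{K(K-1)}\,
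\langle\alpha,\beta\rangle .
\]
Take $\zeta=\zeta(u)$. By \eqref{sums}, the fraction is $1+O(1/K)$ if
$\zeta'=\zeta$, and is $O(1/K)$ if $\zeta'=\overline\zeta$. Thus
\[
\E|X_\epsilon|^2=(1+O(1/K))\bigl(\|\xi^0_\epsilon\|^2
+\|\xi^0_{-\epsilon}\|^2\bigr).
\]
Since $A_0<1<B_0$, this and \eqref{walsh} prove the claim. Fix such a $K$, and
list the values of $z$ at the finitely many equally likely outcomes as
$z^1,\dots,z^J$.

Now we realize these vectors by exponentials. Let $\eta>0$ be small. For
$\epsilon\in G_+$ and $1\le k\le K$, choose points $x_{\epsilon,k}$ in the
interior of $Q$, at distance less than $\eta$ from $\pi\epsilon$, whose first
coordinates are rationally independent. Put
$x_{-\epsilon,k}=-x_{\epsilon,k}$. By Kronecker's theorem there are
$\lambda_1,\dots,\lambda_J$ on the first coordinate axis such that
\[
|e^{i\lambda_l\cdot x_{\epsilon,k}}-z^l_{\epsilon,k}|<\eta
\qquad\text{for all $l$, $\epsilon$, $k$}.
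\]
These inequalities are strict. So, after moving the $x_{\epsilon,k}$ slightly
and symmetrically, we may suppose that they are distinct points of
$(2\pi/M)\Z^d$, with $M$ so large that the cubes $x_{\epsilon,k}+M^{-1}Q$ lie
in $Q$. Let $\Omega$ be the union of these cubes, and let $\Lambda$ consist of
the points $\lambda_l+Mn$ with $1\le l\le J$ and $n\in\Z^d$.

For $f\in L_2(\Omega)$ and $\lambda\in\R^d$, Parseval's identity on $M^{-1}Q$
gives
\begin{equation}
\label{fibres}
\sum_{n\in\Z^d}|\hat f(\lambda+Mn)|^2=\Bigl(\frac{2\pi}M\Bigr)^d
\int_{M^{-1}Q}\Bigl|\sum_{\epsilon,k}e^{i\lambda\cdot x_{\epsilon,k}}
f(x_{\epsilon,k}+y)\Bigr|^2dy .
\end{equation}
By \eqref{random}, the smallest singular value of the matrix
$(z^l_{\epsilon,k})$ is at least $q$ times the largest. If $\eta$ is small
enough, the corresponding ratio for $(e^{i\lambda_l\cdot x_{\epsilon,k}})$
exceeds $r$. Then \eqref{fibres} shows that $E(\Lambda)$ is a frame with
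$A/B\ge r^2$.

Finally, the function $F(t)=K^{-1/2}\sum_{\epsilon,k}e^{it\cdot
x_{\epsilon,k}}$ is real. If $s$ belongs to the $l$th outcome, then
\[
F(\lambda_l+\delta)=2^dN^{-1/2}P_s(\delta)+O(\eta)
\qquad(\delta\in[-1,1]^d),
\]
with a constant depending only on $d$ and $K$. By \eqref{signs}, for small
$\eta$ the function $F$ has a zero $\mu_l$ on the segment from $\lambda_l$ to
$\lambda_l+sL$. The points $\mu_l+Mn$ form an $L$-perturbation of $\Lambda$,
and by \eqref{fibres} the Fourier transform of the indicator function of
$\Omega$ vanishes at all of them.
\end{proof}

For an orthogonal basis we are no longer free to choose the entries of the
matrix. Instead we shall find the matrix \eqref{w} inside the Fourier
transform itself. Write $\cF f=(2\pi)^{-1/2}\hat f$, a unitary operator on
$L_2(\R)$.

\begin{lemma}
\label{mellin}
Let $\omega_S$, for $S\subset\{1,\dots,d\}$, be numbers of modulus one with
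$\omega_\emptyset=1$, and let $\eta>0$. Then there are a unit vector
$f\in L_2(\R)$ with compact support in $\R\setminus\{0\}$, and Borel maps
$\epsilon,s:\R\to G$, such that
\[
\|\cF(\epsilon_Sf)-\omega_S\,s_S\,\cF f\|\le8\eta\qquad\text{for all $S$}.
\]
\end{lemma}

\begin{proof}
Let $r(u)$ be $1$ if $\sin u\ge0$, and $-1$ otherwise. Take a Fej\'er mean $p$
of $r$, of degree at most $D$ say, which is within $\eta/d$ of $r$ in the
normalized $L_2$ norm of the circle. Then $|p|\le1$, and $p$ has constant term
zero. Put $r_j(u)=r((2D+1)^ju)$ and $p_j(u)=p((2D+1)^ju)$, and form the
products $r_S$ and $p_S$. We have $\|r_S-p_S\|\le\eta$. An integer has at most
one expansion in base $2D+1$ with digits in $[-D,D]$, so the trigonometric
polynomials $p_S$ have pairwise disjoint spectra. Let these be contained in
$[-R,R]$.

We recall the Mellin form of the cosine transform \cite{titchmarsh}. If
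$F\in L_2(\R)$ and $f(x)=|2x|^{-1/2}F(\log|x|)$, then $\|f\|=\|F\|$ and
\begin{equation}
\label{cosine}
\cF f(t)=|2t|^{-1/2}(HF)(-\log|t|).
\end{equation}
Here $H$ is the unitary Fourier multiplier that multiplies $e^{i\xi u}$ by
\[
\gamma(\xi)=\sqrt{2/\pi}\;\Gamma(\tfrac12+i\xi)
\cos\bigl(\tfrac\pi2(\tfrac12+i\xi)\bigr).
\]
By Stirling's formula,
$\gamma(\xi)=\exp\bigl(i(\xi\log\xi-\xi-\pi/4)\bigr)+o(1)$ as $\xi\to+\infty$.

The functions $a\mapsto(a+k)\log(a+k)$, for integers $|k|\le R$, are analytic
on $(R,\infty)$. They are linearly independent, as one sees by differentiating
twice. Hence we can fix $a>R$ at which their values are rationally
independent. For $T>0$ let $\xi_k=T(a+k)$ and $h=T\log T-T$, and let
$\zeta=e^{i(ah-\pi/4)}$. Then
\[
\gamma(\xi_k)=\zeta\,e^{ikh}\,e^{iT(a+k)\log(a+k)}+o(1)\qquad(T\to\infty).
\]
By Kronecker's theorem and the disjointness of the spectra, we can fix a large
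$T$ such that
\begin{equation}
\label{phases}
|\gamma(\xi_k)-\zeta e^{ikh}\omega_S|<\eta
\qquad\text{whenever $k$ is in the spectrum of $p_S$}.
\end{equation}

Let $l$ be a positive multiple of $2\pi/T$, and let
$F_k(u)=l^{-1/2}1_{[0,l]}(u)e^{i\xi_ku}$. These functions are orthonormal.
Since $\gamma$ is bounded and continuous,
$\|HF_k-\gamma(\xi_k)F_k\|\to0$ as $l\to\infty$. So for $l$ large,
\eqref{phases} gives
\[
\bigl\|H\bigl(p_S(T\,\cdot\,)F_0\bigr)
-\zeta\omega_S\,p_S(T\cdot{}+h)F_0\bigr\|\le2\eta .
\]
As $[0,l]$ consists of whole periods, the same estimate holds with $r_S$ in
place of $p_S$, and $4\eta$ in place of $2\eta$. The case $S=\emptyset$ says
that $\|HF_0-\zeta F_0\|\le4\eta$. Therefore
\[
\bigl\|H\bigl(r_S(T\,\cdot\,)F_0\bigr)
-\omega_S\,r_S(T\cdot{}+h)\,HF_0\bigr\|\le8\eta .
\]
By \eqref{cosine}, the Lemma holds with $f(x)=|2x|^{-1/2}F_0(\log|x|)$,
$\epsilon_j(x)=r_j(T\log|x|)$ and $s_j(t)=r_j(h-T\log|t|)$.
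\end{proof}

\begin{thm}
\label{orthogonal}
Suppose that $\rho(L)>1$. Then there are a Borel set $\Omega\subset Q$ and a
lattice $\Lambda$ such that $E(\Lambda)$ is an orthogonal basis of
$L_2(\Omega)$, and some $L$-perturbation of $\Lambda$ does not give a frame.
\end{thm}

\begin{proof}
Choose $0<b<1$ so that $L'=bL$ satisfies $\rho(L')=1$, and let
$\tau_j=\tan\pi L'_j$. For each $k\ge1$ apply Lemma~\ref{mellin}, with
$\eta=1/k$ and with $\omega_S=-(-i)^{|S|}$ for $S\ne\emptyset$, to obtain
$f_k$, $\epsilon^k$ and $s^k$. The conclusion of the Lemma is preserved if we
replace $f(x)$, $\epsilon(x)$, $s(t)$ by $a^{1/2}f(ax)$, $\epsilon(ax)$,
$s(t/a)$. So we may suppose that the supports of the $f_k$ are disjoint, and
that $f_k$ vanishes outside $[-1/k,1/k]$. Let $\epsilon:\R\to G$ be a Borel
map that agrees with $\epsilon^k$ on the support of $f_k$ for every $k$.

For $t\in\R$ and $s\in G$ put
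\begin{align*}
\Phi_k(t,s)&=\frac1{\sqrt{2\pi}}\int f_k(x)\,e^{itx}\,
e^{i\pi(sL')\cdot\epsilon(x)}\,dx\\
&=c(L')\sum_Si^{|S|}\tau_S\,s_S\,\cF(\epsilon_Sf_k)(t).
\end{align*}
Since $\sum_Si^{|S|}\tau_S\omega_S=1-\rho(L')=0$, we have
$\int|\Phi_k(t,s^k(t))|^2\,dt\to0$. Hence there are $t_k\in[0,1]$ with
\[
\sum_{n\in\Z}|\Phi_k(t_k+n,s^k(t_k+n))|^2\to0 .
\]
By Bessel's inequality we can choose integers $N_k$ such that
\[
\sum_{s\in G}\ \sum_{|n|>N_k}|\Phi_k(t_k+n,s)|^2\le1/k .
\]
Choose integers $n_k$ for which the intervals $[n_k-N_k,n_k+N_k]$ are
disjoint. Define $s:\Z\to G$ by $s(n)=s^k(t_k+n-n_k)$ on the $k$th interval,
and arbitrarily elsewhere. Then the unit vectors
$g_k(x)=e^{i(t_k-n_k)x}f_k(x)$ satisfy
\begin{equation}
\label{null}
\sum_{n\in\Z}\Bigl|\int g_k(x)\,e^{inx}\,
e^{i\pi(s(n)L')\cdot\epsilon(x)}\,dx\Bigr|^2\to0 .
\end{equation}

Let $M$ be an even positive integer with $(1+1/M)b\le1$, and let $\Omega_0$ be
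the image of $[-\pi,\pi)^d$ under the map
\[
y\mapsto x=\pi\epsilon(y_1)+y/M .
\]
Since $Mx-y\in2\pi\Z^d$, this map is injective. It multiplies measure by
$M^{-d}$, and $e^{iMn\cdot x}=e^{in\cdot y}$ for $n\in\Z^d$. So $E(M\Z^d)$ is
an orthogonal basis of $L_2(\Omega_0)$. Put $\delta_n=s(n_1)L'$ and
$\mu_n=Mn+\delta_n$. Then
\[
e^{i\mu_n\cdot x}=e^{in\cdot y}\,e^{i\pi\delta_n\cdot\epsilon(y_1)}\,
e^{i\delta_n\cdot y/M}.
\]
Integrate these functions, with respect to $y$, against
$g_k(y_1)\psi_k(y_2,\dots,y_d)$, where $\psi_k$ is a unit vector supported in
$[-1/k,1/k]^{d-1}$ (omit $\psi_k$ if $d=1$). On the support of this function
we have $e^{i\delta_n\cdot y/M}=1+O(1/k)$. Moreover $\delta_n$ takes at most
$2^d$ values. Applying Bessel's inequality for each value separately, we see
that deleting this factor changes the sequence of integrals by $O(1/k)$ in
$\ell_2$. After it is deleted, the sequence tends to zero in $\ell_2$, by
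\eqref{null} and Parseval's identity in $y_2,\dots,y_d$. Thus $(\mu_n)$ does
not give a frame for $L_2(\Omega_0)$.

To finish, let $\Omega=(1+1/M)^{-1}\Omega_0\subset Q$, and multiply all the
frequencies by $1+1/M$. The lattice becomes $(M+1)\Z^d$, and the displacements
in the $j$th coordinate are at most $(1+1/M)bL_j\le L_j$.
\end{proof}

Theorems~\ref{stability}, \ref{frames} and~\ref{orthogonal} combine as follows.

\begin{cor}
\label{radius}
Let $d\ge1$ and $0<r\le1$. Consider all exponential frames with $A/B\ge r^2$
on Borel subsets of $[-\pi,\pi]^d$. The supremum of those $\ell$ for which all
their $(\ell,\dots,\ell)$-perturbations are frames is
\[
\frac1\pi\arctan\bigl((1+r)^{1/d}-1\bigr).
\]
For orthogonal bases of exponentials the corresponding supremum is $\kappa_d$,
whether the perturbed systems are required to be frames or Riesz bases.
\end{cor}

It follows that any improvement of the lower bound in Corollary~\ref{cube} for
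$d\ge3$ must use more about the cube than its size and the orthogonality of
$E(\Z^d)$.

\end{document}
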